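\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\hh}{\mathcal{H}}
\newcommand{\mm}{\mathcal{M}}
\newcommand{\qq}{\mathcal{Q}}
\newcommand{\ww}{\mathcal{W}}
\newcommand{\Qo}{\mathsf{Q}}
\newcommand{\ip}[2]{\langle #1\,|\,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\Sz}{\mathrm{Sz}}

\begin{document}

\title{Doubly transitive mutually unbiased bases}
\author{Claude}
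\date{Autonomous unpublished manuscript}

\begin{abstract}
Carmeli, Schultz and Toigo determined the maximal sets of mutually unbiased bases (MUBs) that are covariant under the affine symplectic group of a finite phase-space. We show that their theorem holds without translation covariance. We then drop the phase-space and the assumption that the dimension is a prime power. In every odd dimension, a maximal set of MUBs whose symmetry group is doubly transitive on the bases is the standard one, so the dimension is a prime power. In every dimension, the standard set is the only one whose symmetry group is doubly primitive on the bases. In even dimensions, double transitivity also allows the sets associated with the L\"uneburg planes, and three types of group action that we are unable to exclude.
\end{abstract}

\maketitle

\section{Introduction}

Maximal sets of mutually unbiased bases (MUBs) are known to exist when the dimension $d$ is a prime power \cite{Iv81,WF89}. Almost all known examples are \emph{stabilizer} sets: they consist of joint eigenbases of Weyl operators, and correspond to symplectic spreads \cite{BBRV,CCKS,Kan12}. Many of them are inequivalent, and it is natural to ask whether symmetry singles out the standard set of Ivanovi\'c, Wootters and Fields. One may also ask whether symmetry forces $d$ to be a prime power. Without symmetry, to our knowledge the only dimension in which maximal sets have been ruled out is $d=6$, by recent computer-assisted proofs \cite{OAI,CWT}, which we do not use.

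Following \cite{GHW}, Carmeli, Schultz and Toigo \cite{CST16} label the basis vectors by the lines of a plane over a field $\F$, with translation group $V$. They prove that covariance under $\SL(V)\rtimes V$ is possible exactly in odd characteristic, and that it then determines the labeled bases once the symplectic form is fixed. In \cite{CST17} they find all groups $G_0\rtimes V$ that admit covariant MUBs in even characteristic. Both papers assume covariance under $V$. This supplies the Weyl operators, and so confines the problem to relabelings of the standard set.

Less is known for arbitrary maximal sets. In the language of orthogonal decompositions of Lie algebras, Kostrikin and Tiep \cite{KT91,KT94} classified the case in which the symmetry group is irreducible on the traceless operators. Ivanov \cite{Ivanov} proved an analogue of Wagner's theorem on line-transitive affine planes in odd nonsquare dimensions. Zhu \cite{Zhu15a,Zhu15b} studied groups acting regularly on the basis vectors, for stabilizer sets and in odd prime dimensions. These hypotheses all make the group transitive on the basis vectors.

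The only feature of $\SL(V)\rtimes V$ that we retain is that it is doubly transitive on the $d+1$ bases. Such a group need not contain any translation, need not be transitive on the basis vectors, and may be reducible on the Hilbert space. We first show that, for all such subgroups of the affine group, the conclusion of \cite{CST16} persists and translation covariance is a consequence (Theorem \ref{teo:phase}). We then treat arbitrary maximal sets in arbitrary dimension, allowing antiunitary symmetries as well (Theorem \ref{teo:main}). For odd $d$ the classification is complete: $d$ is a prime power and the set is standard. For all $d$, the standard set is characterized by double primitivity (Corollary \ref{cor:main}). For even $d$ and mere double transitivity our result falls short of a full classification. Besides the standard and L\"uneburg sets there remain three types of action, for which we have neither an example nor a proof of nonexistence.

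The comparison between symmetries of MUBs and collineations of affine planes is taken from \cite{Ivanov,KT94}. Propositions \ref{prop:fixed} and \ref{prop:kernel} are modeled on classical arguments of Baer and Gleason \cite{Dem}, and we claim no priority for them. The use of involutions in nonsquare dimensions also appears in \cite{Zhu15b}. In odd square dimensions we replace it by a congruence modulo $4$. Theorem \ref{teo:main} depends on the classification of finite simple groups, whereas Theorem \ref{teo:phase} does not.

The paper is arranged as follows. Section \ref{sec:sym} relates the trace of a symmetry to its fixed rays, and Section \ref{sec:kernel} describes the symmetries that fix every basis. Section \ref{sec:SL} treats $\SL(2,q)$ and proves Theorem \ref{teo:phase}. Section \ref{sec:simple} examines the doubly transitive simple groups, and Section \ref{sec:class} proves Theorem \ref{teo:main}. In Section \ref{sec:ex} an example in dimension $4$ completes the answer to a question raised in \cite{CST16}. Appendix \ref{app:facts} states the classification results that we quote, and Appendix \ref{app:psl3} deals with the groups $\PSL(3,q)$.

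\smallskip
{\bf Notations.} Throughout, $\hh$ is a complex Hilbert space of dimension $d\geq2$, with inner product antilinear in the first argument. A ray and a unit vector spanning it are denoted by the same letter. The letter $q$ denotes a power of a prime $p$. A permutation group is \emph{doubly primitive} if it is transitive and the stabilizer of a point is primitive on the remaining points. Statements of \cite{CST16} are numbered as in its arXiv version.

\section{Symmetries of MUBs and their fixed rays}\label{sec:sym}

A \emph{maximal set of MUBs} is a set $\mm$ of $d(d+1)$ rays, divided into $d+1$ orthonormal bases, such that $|\ip{x}{y}|^2=1/d$ whenever $x$ and $y$ lie in different bases. A \emph{transversal} is a choice of one ray in each basis.

\begin{definition}
A \emph{symmetry} of $\mm$ is a unitary or antiunitary operator that permutes $\mm$, taken up to a phase. The symmetries form the group $\Aut(\mm)$, and the unitary ones form the subgroup $\Aut_u(\mm)$. For $g\in\Aut_u(\mm)$ we let $U_g$ be an operator representing $g$, and we set
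$$
b(g)=\#\{\text{fixed bases}\},\quad f(g)=\#\{\text{fixed rays}\},\quad t(g)=|\tr U_g| .
$$
\end{definition}

Let $(\Omega,V)$ be a $2$-dimensional affine space over a field $\F$ with $q=d$ elements. As in \cite{CST16}, a \emph{quadrature system} $\Qo$ is a labeling of the rays of a maximal set by the lines of $\Omega$, in which the bases correspond to the directions. It is \emph{$G$-covariant}, for $G\subseteq\GL(V)\rtimes V$, if every element of $G$ permutes the rays as some unitary symmetry does. The $G$-covariant systems form the set $\qq_G(\Omega,V)$. We call $\mm$ \emph{standard} if it admits a $V$-covariant labeling. In each prime-power dimension there is exactly one standard set up to unitary equivalence \cite[Theorem 3]{CST16}.

The traceless operators that are diagonal in the various bases of $\mm$ form $d+1$ orthogonal spaces, whose sum is the space of all traceless operators \cite{WF89}. Hence $\sum_{x\in\mm}\ip{x}{Ax}\,|x\rangle\langle x|=A+(\tr A)I$ for every operator $A$. In particular, $\Aut_u(\mm)$ acts faithfully on $\mm$, and
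\begin{equation}\label{eq:design}
\sum_{x\in\mm}\ip{x}{Ax}\ip{x}{A'x}=\tr(AA')+\tr A\,\tr A' .
\end{equation}
If $n$ rays from different bases lie in a subspace of dimension $k$, the sum $S$ of their projections satisfies $\tr S^2\geq n^2/k$. This gives Welch's bound
\begin{equation}\label{eq:welch}
k\geq \frac{nd}{d+n-1}.
\end{equation}

We call a unitary symmetry \emph{balanced} if it fixes rays in at least two bases.

\begin{proposition}\label{prop:fixed}
Let $g\in\Aut_u(\mm)$, and write $b,f,t$ for $b(g),f(g),t(g)$.
\begin{enumerate}[(a)]
\item $t^2=1+f-b$.
\item If $g$ moves some basis, then $t\leq\sqrt d$.
\item If $g$ is balanced, then $U_g$ has the same eigenvalue on all fixed rays, every fixed basis contains exactly $t\geq1$ fixed rays, and $t=1$ or $t=b-1$.
\item If $b\geq2$ and $g$ is not balanced, then $t=0$ and $g$ fixes exactly $b-1$ rays. They lie in a single basis, which is fixed by the centralizer of $g$.
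\item Let $g$ be an involution that moves some basis, and choose $U_g$ with $U_g^2=I$. Then $\ip{x}{U_gx}=\pm1/\sqrt d$ for all $x$ in the moved bases. If $d$ is odd or $g$ is balanced, then $d$ is a square.
\end{enumerate}
\end{proposition}
\begin{proof}
The number $|\ip{x}{U_gx}|^2$ equals $1$ if $x$ is fixed, $0$ if $x$ is a moved ray of a fixed basis, and $1/d$ otherwise. So \eqref{eq:design} with $A=U_g$ and $A'=U_g^*$ reads $f+(d+1-b)=d+t^2$, which is (a). Computing the trace in a moved basis gives (b).

Fixed rays in different bases are not orthogonal, so they have the same eigenvalue. If $g$ is balanced, all fixed rays therefore share one eigenvalue, and the trace in a fixed basis counts its fixed rays. Then $f=bt$, and (a) becomes $(t-1)(t+1-b)=0$. This proves (c). In (d), some fixed basis contains no fixed ray, so $t=0$ and $f=b-1$.

In (e), $U_g$ is selfadjoint, which gives the first claim and shows that $t\sqrt d$ is an integer. Moreover, $t$ is an integer with the parity of $d$, and it is nonzero in both of the stated cases.
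\end{proof}

Averaging (a) over a group $G\subseteq\Aut_u(\mm)$ shows that the commutant of $G$ has dimension
\begin{equation}\label{eq:comm}
\frac1{|G|}\sum_{g\in G}t(g)^2=1+\#\{\text{orbits on rays}\}-\#\{\text{orbits on bases}\}.
\end{equation}

Item (e) gives no obstruction when $d$ is a square. The next result takes its place in that case.

\begin{proposition}\label{prop:dihedral}
Let $d$ be odd and let $\ell$ be an odd prime. Then $\Aut_u(\mm)$ contains no dihedral group of order $2\ell$ whose elements of order $\ell$ move every basis.
\end{proposition}
\begin{proof}
Suppose that $D$ is such a group. By (A1) of Appendix \ref{app:facts} we may take $U$ to be an ordinary representation of $D$. Let $g\neq h$ be involutions of $D$, and let $k\in D$ be the involution with $kgk=h$.

The element $gh$ moves every basis, so $\ell$ divides $d+1$ and $t(gh)=1$. The trace of $U_{gh}$ is real, because $gh$ is conjugate to its inverse, so it is $\pm1$. It is a sum of $d$ roots of unity of order dividing $\ell$, so it is congruent to $d$ modulo $\ell$. Thus $\tr U_{gh}=-1$.

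No basis is fixed by both $g$ and $h$, and these two conjugate involutions fix the same even number $b$ of bases. By Proposition \ref{prop:fixed}(e), $d=s^2$ with $s$ an odd integer. Put $\tau=\tr U_g=\tr U_h$, which is odd. Put $\varepsilon_g(x)=s\ip{x}{U_gx}$, and define $\varepsilon_h$ likewise. By \eqref{eq:design},
\begin{equation}\label{eq:mod4}
\sum_{x\in\mm}\varepsilon_g(x)\varepsilon_h(x)=d(\tau^2-1)\equiv0\pmod 4 .
\end{equation}

On a basis moved by both involutions, $\varepsilon_g$ and $\varepsilon_h$ take the values $\pm1$, and each has sum $s\tau$. Since $4$ divides $(1-\varepsilon_g)(1-\varepsilon_h)$, this basis contributes $2s\tau-d\equiv1$ modulo $4$ to the sum. There are $d+1-2b\equiv2\pmod4$ such bases.

On a basis fixed by $g$, the function $\varepsilon_g$ equals $\pm s$ on an odd number of rays and vanishes on the others, while $\varepsilon_h=\pm1$. The contribution is odd, so the $b$ bases fixed by $g$ contribute an even number $N$. Applying $k$, we see that the bases fixed by $h$ also contribute $N$. The total is $2+2N\equiv2\pmod4$, contradicting \eqref{eq:mod4}.
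\end{proof}

\section{Symmetries that fix every basis}\label{sec:kernel}

Let $K$ be the group of unitary symmetries that fix every basis, and let $g\in K\setminus\{1\}$. By Proposition \ref{prop:fixed} there are two possibilities. Either $t(g)=1$ and $g$ fixes exactly one ray in each basis, or $t(g)=0$ and the fixed rays of $g$ are exactly the rays of one basis. In the second case we call $g$ a \emph{translation}. We write $T_B$ for the subgroup of $K$ that fixes all rays of the basis $B$.

\begin{proposition}\label{prop:kernel}
Suppose that $\Aut_u(\mm)$ is transitive on the bases. Then one of the following holds.
\begin{enumerate}[(a)]
\item The translations and the identity form an elementary abelian group $V$ of order $d^2$. The cosets of the subgroups $T_B$ are the lines of a translation plane of order $d$.
\item $|K|=2$, $d$ is odd, and $\Aut_u(\mm)$ preserves a transversal spanning a subspace of dimension $(d+1)/2$.
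\item $K$ is trivial.
\end{enumerate}
\end{proposition}
\begin{proof}
Suppose first that a translation exists. All groups $T_B$ then have the same order $h\geq2$. They are abelian and normal in $K$, and they intersect pairwise trivially, so they generate an abelian group $V$. An element of $V$ cannot fix exactly one ray of a basis $C$, since that ray would be fixed by $T_B$ for $B\neq C$. So $V$ is the union of the $T_B$, and $|V|=1+(d+1)(h-1)$.

By \eqref{eq:comm}, $m=d^2/|V|$ is an integer. Since $m\equiv1\pmod{d+1}$ and $m<d$, we have $m=1$ and $h=d$. A group of order $d^2$ partitioned into $d+1$ subgroups of order $d$ is elementary abelian, and its cosets form a translation plane \cite[Section 3.1]{Dem}. This is (a).

Now suppose that there is no translation and $K\neq1$. The number of orbits of $K$ on a basis is $(d+|K|-1)/|K|$. Hence the numbers $|K|-|O|$, where $O$ runs through these orbits, add up to $|K|-1$. Each nonregular orbit contributes at least $|K|/2$, so there is exactly one, and it is a single ray. The rays fixed by $K$ thus form an invariant transversal.

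Normalize the $U_g$, $g\in K$, to act as the identity on this transversal. They form an ordinary representation with trace $1$ at each $g\neq1$, so their common fixed space has dimension $1+(d-1)/|K|$. By \eqref{eq:welch}, the transversal spans at least $(d+1)/2$ dimensions. This forces (b).
\end{proof}

In case (a), each basis $B$ is the joint eigenbasis of $T_B$, so $\mm$ is a stabilizer set. The group $\Aut(\mm)$ acts on $V$ by conjugation, and hence on the plane by collineations. If the plane is Desarguesian, choose a ray $x_B$ in each basis and label the ray $v\cdot x_B$ by the line $v+T_B$. This labeling is $V$-covariant, so $\mm$ is standard. If the plane is a L\"uneburg plane, of order $q^2$ with $q=2^{2k+1}\geq8$, we call $\mm$ a \emph{L\"uneburg set}. Such a set exists for every such $q$, is unique up to unitary equivalence, and has symmetries inducing the Suzuki group $\Sz(q)$ on its bases \cite[Section 2]{Kan12}.

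\section{Covariance without translations}\label{sec:SL}

In this section $d=q$, and $\SL(2,q)$ acts by unitary symmetries, permuting the bases as it permutes the points of the projective line $\Delta$. We fix two bases $B$ and $C$. The stabilizer of $B$ is $PT$, where $P$ is a Sylow $p$-subgroup and $T$ is the stabilizer of $B$ and $C$, which is cyclic of order $q-1$.

\begin{proposition}\label{prop:odd}
Let $q$ be odd, and suppose that $\SL(2,q)$ acts faithfully on $\mm$ and preserves a transversal. Then $\mm$ together with this action is unique up to unitary equivalence and conjugation of $\SL(2,q)$ by an element of $\GL(2,q)$. In particular, $\mm$ is standard.
\end{proposition}
\begin{proof}
Denote the transversal by $\{x_D\}_{D\in\Delta}$. The group $P$ fixes the ray $x_B$, and the Sylow subgroups for the other primes are cyclic or generalized quaternion. By (A1) we may take $U$ to be an ordinary representation. We may also assume that $P$ fixes the vector $x_B$. For $q>3$ this is automatic because $P=[P,T]$, and for $q=3$ we multiply $U$ by a linear character.

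Every $g\in T\setminus\{1\}$ is balanced. If $g\neq-1$, then $b(g)=2$. If $g=-1$, then $b(g)=q+1$, and $t(g)\neq q$ by faithfulness. In both cases $t(g)=1$, so $T$ acts regularly on $B\setminus\{x_B\}$. The orbits of $P$ on this set have a common size dividing $q-1$, so they are trivial.

Pick $y\in B\setminus\{x_B\}$, and let $\psi$ be the character by which $P$ acts on $y$. It is nontrivial, since otherwise $P$ would act trivially on $\hh$. Its $T$-orbit $\Psi$ has $(q-1)/2$ elements. The $\psi$-eigenspace of $P$ is spanned by the orthogonal vectors $y$ and $U_{-1}y$. Let $\hh_\pm$ be the two eigenspaces of $U_{-1}$, named so that $x_B\in\hh_+$. Then
$$
y=(y_++y_-)/\sqrt2,
$$
where $y_\pm$ is a unit vector spanning the $\psi$-eigenspace in $\hh_\pm$.

The group $P$ acts on $\hh_-$ by the characters in $\Psi$, and on $\hh_+$ by these and the trivial one. So $\hh_-$ is irreducible under $PT$, and $\hh_+$ is the sum of $\C x_B$ and an inequivalent irreducible $PT$-module. As the ray $x_B$ is not fixed by $\SL(2,q)$, both $\hh_+$ and $\hh_-$ are irreducible under $\SL(2,q)$. By (A2) they are determined by $\Psi$.

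The two possible orbits $\Psi$ are interchanged by conjugation with $\diag(1,\nu)$, where $\nu$ is a nonsquare. We may thus regard $U$ and $\psi$ as given. Then $x_B$ is the unique ray on which $P$ acts trivially, and the $y_\pm$ are determined up to phases. These phases are absorbed by a unitary operator that is scalar on $\hh_+$ and on $\hh_-$. Since $\mm$ is the union of the orbits of $x_B$ and $y$, uniqueness follows.

Finally, an $(\SL(V)\rtimes V)$-covariant quadrature system exists by \cite[Theorem 2]{CST16}. It satisfies the hypotheses, with the lines through the origin as the transversal.
\end{proof}

For even $q$, let $\ww\subset\C^\Delta$ be the space of functions with sum zero. Write $e_D$ for the canonical basis vectors of $\C^\Delta$, and $\mathbf 1$ for their sum.

\begin{proposition}\label{prop:even}
Let $q$ be even, and suppose that $U$ is an ordinary representation. Then $q\in\{2,4\}$ and $\hh\simeq\ww$. The group $P$ acts regularly on the basis $B$, which consists of the vectors
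\begin{equation}\label{eq:phi}
\varphi_{B,D}=\alpha e_B+e_D-\frac{\alpha+1}{q+1}\mathbf 1\qquad(D\neq B).
\end{equation}
Here $c=|\alpha|^2$ satisfies $2\re\alpha=qc-1$ and $(1-c)^2=1/q$, and $c=1/2$ if $q=4$.
\end{proposition}
\begin{proof}
The nontrivial characters of $P$ are permuted transitively by $T$, so they occur in $\hh$ with a common multiplicity $m$. An involution $g\in P$ then has trace $q(1-m)$, which vanishes by Proposition \ref{prop:fixed}(b). As $b(g)=1$, we get $f(g)=0$. So $P$ is regular on $B$, and $\SL(2,q)$ is transitive on $\mm$. By \eqref{eq:comm}, $U$ is irreducible, and by (A2) it is $\ww$.

The stabilizers of the rays of $B$ are complements to $P$ in $PT$, so one of them is $T$. A nontrivial element of $T$ fixes no other ray of $B$. Its eigenvalue on the fixed ray is therefore its trace on $\ww$, which is $1$. So this ray is spanned by a vector $\alpha e_B+\beta e_C-(\alpha+\beta)\mathbf 1/(q+1)$. Call its images $\varphi_{D,D'}$, and put $c=|\alpha+\beta|^2/(q+1)$.

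For distinct $B,C,D$, the orthogonality of $\varphi_{B,C}$ and $\varphi_{B,D}$ gives $|\alpha|^2=c$. Normalization gives $|\beta|=1$, and we take $\beta=1$. Then $2\re\alpha=qc-1$, and $\ip{\varphi_{B,C}}{\varphi_{D,C}}=1-c$ must have square $1/q$. If $q\geq4$, two vectors indexed by disjoint pairs have inner product $-c$. Then $c=|1-c|=q^{-1/2}$, so $c=1/2$ and $q=4$.
\end{proof}

We can now remove translation covariance from \cite[Theorem 2]{CST16}.

\begin{theorem}\label{teo:phase}
Let $G\subseteq\GL(V)\rtimes V$ be doubly transitive on the directions of $\Omega$. Then $\qq_G(\Omega,V)$ is nonempty if and only if $p\neq2$ and $G\subseteq\SL(V)\rtimes V$. In that case
$$
\qq_G(\Omega,V)=\qq_{\SL(V)\rtimes V}(\Omega,V).
$$
In particular, every $\SL(V)$-covariant quadrature system is $V$-covariant.
\end{theorem}
\begin{proof}
Sufficiency follows from \cite[Theorem 2]{CST16}. Conversely, let $\Qo\in\qq_G(\Omega,V)$, and let $G_0\subseteq\GL(V)$ be the linear part of $G$. Its order is divisible by $q$, so it contains all transvections along some direction. By transitivity it contains all transvections, and hence $\SL(V)$.

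If $G_0\neq\SL(V)$, some $g\in G$ has linear part $\diag(1,\lambda)$ with $\lambda\neq1$. Replacing $g$ by a power, we may assume that its order is prime to $p$, so that it fixes a point. It then fixes $q$ lines in one direction and exactly one line in another, contradicting Proposition \ref{prop:fixed}(c). So $G_0=\SL(V)$. As $G_0$ is transitive on $V\setminus\{0\}$, either $V\subseteq G$ or $G\cap V=0$. In both cases, some subgroup $G_1$ of $G$ maps isomorphically onto $\SL(V)$.

Let $p=2$, and let $E$ be a Sylow $2$-subgroup of $G_1$, fixing the direction $D$. An element $g\in E\setminus\{1\}$ is an involution $v\mapsto Av+w$, so $w\in\ker(A+I)=D$. Hence $g$ fixes all lines parallel to $D$, and it fixes no other direction. Thus $t(g)^2=q$. Moreover, $E$ acts diagonally in the basis $D$, and after rescaling it acts by a sum of characters. Their multiplicities satisfy $\sum m_\chi=q$ and, by \eqref{eq:comm}, $\sum m_\chi^2=2q-1$. This is impossible modulo $2$.

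Let $p\neq2$. The central involution of $G_1$ fixes a unique point. Taking it as the origin, we have $G_1=\SL(V)$. By Proposition \ref{prop:odd}, there is $\Qo_0\in\qq_{\SL(V)\rtimes V}(\Omega,V)$ with the same rays as $\Qo$ and the same action of $\SL(V)$ on them. Here we use that composition with an element of $\GL(V)$ preserves $\qq_{\SL(V)\rtimes V}(\Omega,V)$. So $\Qo=\Qo_0\circ\sigma$, where $\sigma$ is a permutation of the lines commuting with $\SL(V)$.

There are two orbits of lines, of sizes $q+1$ and $q^2-1$, with stabilizers $PT$ and $P$. Both stabilizers have normalizer $PT$, so there are exactly $q-1$ such permutations. They are the multiplications by nonzero scalars. Hence $\Qo\in\qq_{\SL(V)\rtimes V}(\Omega,V)$.
\end{proof}

\section{Simple groups acting on the bases}\label{sec:simple}

We return to an arbitrary dimension $d$. The main step of the classification is the following.

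\begin{proposition}\label{prop:simple}
Let $d\geq6$, and let $G\subseteq\Aut_u(\mm)$ be a nonabelian simple group that is doubly transitive on the bases. Then either $G=\Sz(q)$ and $d=q^2$, or $G=\PSU(3,q)$ and $d=q^3$, with $q$ even.
\end{proposition}
\begin{proof}
We go through the list (A3). Every nontrivial element of $G$ moves some basis. So, by Proposition \ref{prop:fixed}(e), $d$ is a square if it is odd or if $G$ contains a balanced involution.

\smallskip
\emph{Groups with $d$ an odd nonsquare.} For the Ree groups $d$ is an odd power of $3$, and for $\mathrm{Sp}(2m,2)$ we have $d\equiv3\pmod4$. For $M_{11}$ on $12$ points, $M_{12}$, $M_{22}$, $M_{24}$, $HS$ and $Co_3$ we have $d=11,11,21,23,175,275$. None of these cases occurs.

\smallskip
\emph{$\PSL(2,11)$ and $M_{11}$ on $11$ points, $A_7$ on $15$ points, and $M_{23}$.} The two-point stabilizers have even order, so some involution $g$ has $b(g)\geq2$. The point stabilizers $A_5$, $M_{10}$, $\PSL(3,2)$ and $M_{22}$ each have a single class of involutions \cite{Atlas}. Hence the centralizer of $g$ is transitive on its fixed bases, and $g$ is balanced by Proposition \ref{prop:fixed}(d). But $d=10,14,22$ are not squares.

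\smallskip
\emph{$A_{d+1}$.} Double transpositions and $3$-cycles fix at least three bases, on which their centralizers are transitive. So they are balanced. Therefore $d$ is a square, and $d\geq9$. A $3$-cycle $g$ has $b(g)=d-2$. Since $d-3>\sqrt d$, we have $t(g)=1$. So $g$ fixes $d-2$ rays from different bases, which lie in an eigenspace of dimension $(d+2)/3$. Now \eqref{eq:welch} gives $(d+2)(2d-3)\geq3d(d-2)$, that is, $d\leq6$. This is a contradiction.

\smallskip
\emph{$\PSL(2,q)$ and $\PSU(3,q)$ with $q$ odd.} Here $d=q$ or $d=q^3$, so $q$ is a square. Then $(q+1)/2$ is odd and has a prime divisor $\ell$. In $\PSL(2,q)$, an element of order $\ell$ moves every point and lies in a dihedral subgroup of order $q+1$. In $\PSU(3,q)$, take $\diag(a,a^{-1},1)$ in an orthonormal basis, with $a$ of order $\ell$. Its eigenvalues are distinct, so it fixes no isotropic point. It is inverted by the involution that swaps the first two basis vectors and negates the third. Both cases contradict Proposition \ref{prop:dihedral}.

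\smallskip
\emph{$\PSL(2,q)$ with $q\geq8$ even.} The Schur multiplier is trivial, so Proposition \ref{prop:even} excludes this case.

\smallskip
\emph{$\PSL(m,q)$ with $m\geq3$.} Up to an automorphism of $G$, the bases are the points of the projective space, and $d=q+q^2+\dots+q^{m-1}$. All transvections are conjugate. A transvection $g$ has order $p$ and fixes $b=d/q\geq2$ bases.

Suppose that $g$ is balanced. Then $t(g)\equiv d\equiv0\pmod p$, so $t(g)=b-1$. For $m\geq4$ we have $(b-1)^2\geq q(q+1)(b-1)>d$, contradicting Proposition \ref{prop:fixed}(b). For $m=3$, the number $d=q(q+1)$ is not a square, so it suffices to find a balanced involution. If $q$ is even, $g$ is one. If $q$ is odd, let $g$ map $e_2$ to $e_1+e_2$ and fix $e_1$ and $e_3$. The involution $\diag(-1,-1,1)$ commutes with $g$. In each of the bases $\langle e_1\rangle$ and $\langle e_3\rangle$ it permutes the $q$ rays fixed by $g$. Since $q$ is odd, it fixes a ray in both, and so is balanced.

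Thus $g$ is not balanced. The only point fixed by its centralizer is its center. So $g$ has trace zero and fixes exactly $d/q-1$ rays, all in the basis labeled by its center. Let $A$ be the group, of order $q^{m-1}$, of the transvections with a given axis, and let $B$ be a point of the axis. Exactly $q-1$ nontrivial elements of $A$ have center $B$. The number of orbits of $A$ on the basis $B$ is therefore
\begin{equation}\label{eq:orbits}
\frac{d+(q-1)(d/q-1)}{q^{m-1}}=1+\frac{q^2+\dots+q^{m-1}}{q^{m-1}}.
\end{equation}
This is an integer only if $m=3$. That case is excluded in Appendix \ref{app:psl3}.
\end{proof}

\section{The classification of doubly transitive MUBs}\label{sec:class}

We now combine the previous sections and prove the main result.

\begin{theorem}\label{teo:main}
Let $\mm$ be a maximal set of MUBs in any dimension $d\geq2$, and suppose that $\Aut(\mm)$ is doubly transitive on the bases. Then one of the following holds.
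\begin{enumerate}[(a)]
\item $d$ is a prime power and $\mm$ is standard.
\item $d=q^2$ with $q=2^{2k+1}\geq8$, and $\mm$ is the L\"uneburg set.
\item $d\geq6$ is even and $\Aut_u(\mm)$ acts faithfully on the bases. The socle of the permutation group induced by $\Aut(\mm)$ is elementary abelian of order $d+1$, or $\Sz(q)$ with $d=q^2$, or $\PSU(3,q)$ with $d=q^3$.
\end{enumerate}
The sets in (a) and (b) do have doubly transitive symmetry groups.
\end{theorem}
\begin{proof}
The groups $\SL(2,q)$ and $\Sz(q)$ preserve the symplectic spreads underlying the sets in (a) and (b), and are therefore induced by symmetries \cite[Section 2]{Kan12}. This gives the last claim. For $d\leq5$ every maximal set is standard \cite{BWB}, so we assume $d\geq6$.

Let $S$ be the socle of the group induced on the bases. The image of $\Aut_u(\mm)$ has index at most $2$ in that group, so it contains $S$ and is transitive. Thus Proposition \ref{prop:kernel} applies.

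Suppose first that translations exist. The collineation group of the associated plane is doubly transitive on the directions. By (A4), the plane is Desarguesian or a L\"uneburg plane, so (a) or (b) holds.

From now on $|K|\leq2$. Let $G$ be the preimage of $S$ in $\Aut_u(\mm)$. If $d$ is an odd nonsquare, all involutions of $G$ lie in $K$. A Sylow $2$-subgroup of $G$ is then cyclic or generalized quaternion, so $S$ has no elementary abelian subgroup of order $8$. This excludes an abelian socle when $d$ is odd, since then $|S|=d+1=2^a$ with $a\geq3$ and $d\equiv3\pmod4$. It also excludes $S=\PSL(2,8)$ with $d=27$. If $S$ is abelian and $d$ is even, then $K=1$ and (c) holds. By (A3), we may now assume that $S$ is nonabelian simple and doubly transitive.

If $K=1$, Proposition \ref{prop:simple} gives (c). If $|K|=2$, then $d$ is odd and $G$ is doubly transitive on a transversal spanning $(d+1)/2$ dimensions. By (A5), $d=q$ is a prime power and $S$ lies in a group with socle $\PSL(2,q)$. Being nonabelian simple, $S$ lies in $\PSL(2,q)$. Its order is divisible by $q(q+1)$, whereas the proper nonabelian simple subgroups of $\PSL(2,q)$ are of the form $A_5$ or $\PSL(2,q_0)$ with $q_0<q$ \cite[Chapter 3, \S6]{Suz}. So $S=\PSL(2,q)$, acting on the projective line.

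The central extension $G$ is then either $K\times\PSL(2,q)$ or $\SL(2,q)$. The first possibility contradicts Proposition \ref{prop:simple}. In the second, $\mm$ is standard by Proposition \ref{prop:odd}.
\end{proof}

\begin{corollary}\label{cor:main}
Let $\mm$ be a maximal set of MUBs in dimension $d\geq2$.
\begin{enumerate}[(a)]
\item If $d$ is odd, $\Aut(\mm)$ is doubly transitive on the bases if and only if $d$ is a prime power and $\mm$ is standard.
\item For every $d$, $\Aut(\mm)$ is doubly primitive on the bases if and only if $d$ is a prime power and $\mm$ is standard. In particular, triple transitivity forces $\mm$ to be standard.
\end{enumerate}
\end{corollary}
\begin{proof}
Item (a) is immediate. The group $\PSL(2,q)$ is doubly primitive on the projective line, so the standard set has the property in (b). Consider cases (b) and (c) of Theorem \ref{teo:main}. If the socle is $\Sz(q)$ or $\PSU(3,q)$, the stabilizer of a basis has a normal subgroup, the center of a Sylow $2$-subgroup of the socle, whose orbits on the other $d$ bases have size $q$, with $1<q<d$. If the socle is abelian of odd order, the stabilizer of $0$ preserves the partition into the pairs $\{v,-v\}$. In neither case is the stabilizer primitive.
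\end{proof}

\begin{remark}\label{rem:open}
We do not know whether case (c) of Theorem \ref{teo:main} occurs. An example would have no translations, so it would not be a stabilizer set. The affine type contains part of a conjecture of Zhu \cite{Zhu15b}, that a group can act regularly on a maximal set only if $d=2$ or $d=4$. Indeed, if $\mathrm{AGL}(1,d+1)$ acts regularly on $\mm$, it is doubly transitive on the bases. For $d>4$ such a set is not a stabilizer set \cite{Zhu15a}, so it falls under (c).
\end{remark}

\section{An example: two qubits}\label{sec:ex}

The value $q=4$ in Proposition \ref{prop:even} does occur. Take $\alpha=(1+i)/2$ in \eqref{eq:phi}. For distinct indices,
\begin{gather*}
\ip{\varphi_{B,C}}{\varphi_{B,D}}=0,\qquad
\ip{\varphi_{B,C}}{\varphi_{C,D}}=\tfrac i2,\\
\ip{\varphi_{B,C}}{\varphi_{D,C}}=\ip{\varphi_{B,C}}{\varphi_{C,B}}=-\ip{\varphi_{B,C}}{\varphi_{D,D'}}=\tfrac12 .
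\end{gather*}
So these twenty unit vectors form a maximal set of MUBs, on which $A_5$ acts by permuting the coordinates.

The following question is left open for $|\F|=2^r\geq4$ in \cite[Remark 7]{CST16}. Given an irreducible Weyl system $W$, is there a projective representation $U$ of $\SL(V)$ such that $U_AW(v)U_A^*$ is a multiple of $W(Av)$ for all $A$ and $v$? The corresponding splitting problem for the full Clifford group is solved in \cite{Gal}, but nonsplitting does not pass to subgroups.

\begin{corollary}
In characteristic $2$, such a projective representation exists if and only if $|\F|\leq4$.
\end{corollary}
\begin{proof}
The representation $U$ would permute the joint eigenbases of the groups $W(D)$ as $\SL(V)$ permutes the directions $D$. These bases form the standard set. For $|\F|\geq8$ the Schur multiplier is trivial, and Proposition \ref{prop:even} gives a contradiction. The case $|\F|=2$ is in \cite[Section 9]{CST16}.

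For $|\F|=4$, the set constructed above is standard \cite{BWB}, so the standard set has a group $A_5$ of unitary symmetries that is faithful on the bases. It normalizes the group of translations, which is $W(V)$, and it permutes the directions. So it acts faithfully on $V$ by semilinear maps. Since $A_5$ is perfect and has order $60$, its image is $\SL(V)$.
\end{proof}

\section{Conclusions}

Translation covariance is not needed in the theorem of \cite{CST16}: it follows from covariance under any affine group that is doubly transitive on the directions. In odd dimensions the phase-space is not needed either, because double transitivity on the bases already forces a prime-power dimension and the standard set. Double primitivity has the same consequence in all dimensions.

The statement one would like is that the standard and L\"uneburg sets are the only doubly transitive ones. We have proved it for odd $d$. For even $d$ it is equivalent to the absence of the three types of action in Theorem \ref{teo:main}(c), and this remains open.

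\appendix

\section{Results on finite groups and planes}\label{app:facts}

\begin{enumerate}[({A}1)]
\item A projective representation of a finite group can be rescaled to an ordinary one if this is possible on each Sylow subgroup. It is possible for cyclic groups, for generalized quaternion groups, for any group that fixes a ray, and for $\SL(2,2^r)$ with $r\geq3$ \cite{Karp}.

\item For $q$ even, $\ww$ is the only irreducible representation of $\SL(2,q)$ of degree $q$. For $q$ odd, let $\Psi$ be one of the two $T$-orbits of nontrivial characters of $P$. Exactly one irreducible representation restricts to $P$ as $\sum_{\psi\in\Psi}\psi$, and exactly one restricts as $1+\sum_{\psi\in\Psi}\psi$ \cite{Bon}.

\item The socle of a finite doubly transitive group is its unique minimal normal subgroup. It is either elementary abelian and regular, or nonabelian simple. In the second case it is itself doubly transitive, except for $\PSL(2,8)$ on $28$ points. The doubly transitive nonabelian simple groups are the following, with their degrees in brackets \cite{Cam}:
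\begin{itemize}
\item[-] $A_n$ $[n]$ and $\PSL(m,q)$ $[(q^m-1)/(q-1)]$;
\item[-] $\PSU(3,q)$ $[q^3+1]$, $\Sz(q)$ $[q^2+1]$, and the Ree groups $[q^3+1$, $q=3^{2k+1}]$;
\item[-] $\mathrm{Sp}(2m,2)$ with $m\geq3$ $[2^{m-1}(2^m\pm1)]$;
\item[-] $\PSL(2,11)$ $[11]$, $A_7$ $[15]$, $M_{11}$ $[11,12]$, $M_{12}$ $[12]$, $M_{22}$ $[22]$, $M_{23}$ $[23]$, $M_{24}$ $[24]$, $HS$ $[176]$ and $Co_3$ $[276]$.
\end{itemize}

\item A translation plane of order $d=p^r\geq6$ whose collineation group is doubly transitive on the directions is Desarguesian or a L\"uneburg plane. In the second case the induced group has socle $\Sz(\sqrt d)$.

This result goes back to Schulz and Czerwinski \cite{Sch,Cze}. It follows from the classification of flag-transitive affine planes \cite{Lie}, which leaves three other possibilities. The first is the nearfield plane of order $9$, whose group preserves a pairing of the directions. The second is Hering's plane of order $27$, whose point stabilizer $\SL(2,13)$ has order not divisible by $27$. The third is a point stabilizer inside $\Gamma\mathrm L(1,d^2)$. There the induced group has a cyclic normal subgroup of index dividing $2r$, which is trivial or regular. Double transitivity then forces $d$ to divide $2r$, so $d\leq4$.

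\item Suppose that $n=2k>4$ lines span $\C^k$ and are permuted doubly transitively by unitary operators. Then $n=q+1$ for an odd prime power $q$, and the group of all permutations of the lines induced by unitary operators has socle $\PSL(2,q)$. This is the case $n=2k$ of the classification of doubly transitive lines \cite[Theorem 1.3]{IM}, which incorporates work of Taylor and of Dempwolff and Kantor.
\end{enumerate}

\section{The groups $\PSL(3,q)$}\label{app:psl3}

We finish the proof of Proposition \ref{prop:simple}. Here $G=\PSL(3,q)$, the bases are the points of the projective plane, and $d=q(q+1)$. Every transvection has trace zero and fixes exactly $q$ rays, all in the basis labeled by its center.

Fix a line $L$. Let $A\simeq\F_q^2$ be the group of transvections with axis $L$. For $B\in L$, let $Z_B\subset A$ be the subgroup of those with center $B$. By \eqref{eq:orbits}, $A$ has two orbits on the basis $B$. Their sizes are powers of $p$ with sum $q^2+q$, so they are $q^2$ and $q$. The smaller orbit $O_B$ has stabilizer $Z_B$, and is the set of fixed rays of each nontrivial element of $Z_B$.

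\smallskip
\emph{Reduction to $q\in\{2,4\}$.} The commutators of the operators $U_a$, $a\in A$, define a bicharacter of $A$ that is invariant under the stabilizer of $L$. It is trivial on each $Z_B$, since $Z_B$ fixes a ray. It is not trivial on $A$: otherwise $A$ would have an ordinary representation of degree $d$ with vanishing traces, and $q^2$ would divide $d$. As the stabilizer of $L$ is transitive on $A\setminus\{1\}$, the bicharacter is nondegenerate.

Let $L=\langle e_1,e_2\rangle$. The matrix $\diag(\lambda,\lambda^{-2},\lambda)$ acts on $A$ by $(u,v)\mapsto(u,\lambda^{-3}v)$. By invariance, $(0,(\lambda^{-3}-1)v)$ lies in the radical of the bicharacter. So $\lambda^3=1$ for all $\lambda\neq0$, that is, $q\in\{2,4\}$.

\smallskip
\emph{A tensor decomposition.} By nondegeneracy, $\hh=\hh_1\otimes\hh_2$, where $A$ acts irreducibly on $\hh_1$ and trivially on $\hh_2$. The two factors have dimensions $q$ and $q+1$. The eigenbases of the groups $Z_B$ form a maximal set of MUBs in $\hh_1$ \cite{BBRV}. The orbit $O_B$ consists of the rays $\varphi\otimes v_B$, where $\varphi$ runs through the eigenbasis of $Z_B$ and $v_B$ is a fixed unit vector. Unbiasedness gives $|\ip{v_B}{v_{B'}}|=s$ for $B\neq B'$, where
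$$
s=(q+1)^{-1/2}.
$$

Let $\Sigma=\diag(\SL(2,q),1)\subset G$. It normalizes $A$, so it acts by product operators. Fix a point $\infty\in L$, and let $E$ be the Sylow $2$-subgroup of its stabilizer $\Sigma_\infty$. Then $E$ is the group of transvections with center $\infty$ and with a common axis different from $L$. So $E$ fixes each ray of a set $O'$ of $q$ rays in the basis $\infty$. It also fixes the ray $v_\infty$. By (A1), we may assume that $\Sigma$ acts by ordinary representations on both factors. Proposition \ref{prop:even} identifies $\hh_1$ with $\ww$, and the eigenbasis of $Z_B$ with the vectors \eqref{eq:phi}.

We may further assume that $\Sigma_\infty$ fixes the vector $v_\infty$. For $q=2$ we multiply by the sign character if necessary. For $q=4$, an element of order $3$ fixing two points of $L$ has equal eigenvalues on the two nonorthogonal vectors $v_B$. These eigenvalues are also inverse to each other, because an involution swaps the two points and inverts the element. So they equal $1$.

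We may thus choose the vectors $v_B$ so that $\Sigma$ permutes them. Their inner products are then all equal to $s$ or all equal to $-s$. Since $qs>1$, positivity of the Gram matrix forces the value $s$, and the matrix is then nonsingular. So $\hh_2=\C o\oplus\ww$, with $o$ an invariant unit vector, and
$$
v_B=\mu o+\nu a_B,\qquad \mu^2=\frac{1+qs}{q+1},\qquad \nu^2=\frac{q(1-s)}{q+1}.
$$
Here $\mu,\nu>0$, and $a_B$ is the unit vector in the direction of $e_B-\mathbf 1/(q+1)$. Note that $\ip{a_B}{a_{B'}}=-1/q$ for $B\neq B'$.

\smallskip
\emph{A ray outside the orbits $O_B$.} Since the nontrivial elements of $E$ have trace zero, the rays of $O'$ carry the $q$ different characters of $E$. Let $y\in O'$ be the one with the trivial character. This ray is fixed by $\Sigma_\infty$. By Proposition \ref{prop:even}, $E$ fixes no ray of $O_\infty$. So $y$ lies in $\hh_1\otimes v_\infty^\perp$, and its $A$-orbit is regular. It follows that $\ip{y}{U_ay}=0$ for $a\neq1$, so the reduced state of $y$ on $\hh_1$ is $I/q$.

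Write $\ww=\C a_\infty\oplus\ww'$. Then $v_\infty^\perp=\C w\oplus\ww'$, with $w=\nu o-\mu a_\infty$. The space $\ww'$ is irreducible under $\Sigma_\infty$ and contains no $E$-invariant vector. So $y\in\C(a_\infty\otimes w)\oplus(\ww'\otimes\ww')$, and the first component is nonzero. Hence the vector $y$ is $\Sigma_\infty$-invariant. If $\{u_k\}$ is a real orthonormal basis of $\ww'$, we obtain, up to a phase,
$$
\sqrt q\,y=\xi\,a_\infty\otimes w+\sum_ku_k\otimes u_k,\qquad|\xi|=1 .
$$
Put $z=\mu\overline\xi$, so that $|z|^2=(1+qs)/(q+1)$.

\smallskip
\emph{Two incompatible conditions.} Let $B\in L\setminus\{\infty\}$, and let $g\in\Sigma$ be an involution swapping $\infty$ and $B$. Then
$$
q\ip{y}{U_gy}=-\frac1q\Big(\nu^2-\frac{\mu^2}q\Big)-2(1-q^{-2})\re z+(q-2+q^{-2}).
$$
By Proposition \ref{prop:fixed}(e), this equals $\pm\sqrt q\,s$. Since $\nu^2-\mu^2/q=(q-1)/q-s$, we get
\begin{equation}\label{eq:first}
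(1-q^{-2})(q-2-2\re z)+s/q=\pm\sqrt q\,s .
\end{equation}
Next, $y$ is unbiased to $\varphi_{B,\infty}\otimes v_B$. From \eqref{eq:phi} and $\ip{w}{v_B}=\mu\nu(q+1)/q$ we find
$$
\sqrt q\,\ip{y}{\varphi_{B,\infty}\otimes v_B}=\frac{\nu\sqrt{q+1}}{q^{3/2}}\,\big[z(q-\alpha)+(q-1)\alpha\big].
$$
The left side has modulus $s$, so $|z(q-\alpha)+(q-1)\alpha|^2=q(1+s)$. Expanding, and using $|\alpha|^2=c$ and $2\re\alpha=qc-1$, we obtain
\begin{equation}\label{eq:second}
qs(1-c)+(q-2)c+2\re\big(z(q\overline\alpha-c)\big)=0 .
\end{equation}

If $q=4$, then $c=1/2$ and $\alpha=(1\pm i)/2$. Equation \eqref{eq:first} gives $\re z=1+6s/5$ or $\re z=1-14s/15$, and the first value exceeds $|z|$. Equation \eqref{eq:second} reads $1+2s+3\re z\pm4\im z=0$. So $|\im z|=1-s/5>0.9$, whereas $|z|^2<0.6$.

If $q=2$, then $(1-c)^2=1/2$ and $q\overline\alpha-c=c-1\pm i$. Equation \eqref{eq:first} gives $\re z=\rho s$ with $\rho=(1\pm2\sqrt2)/3$. Equation \eqref{eq:second} gives $(\im z)^2=s^2(1-\rho)^2/2$. So $|z|^2\in\mathbb Q(\sqrt2)$, whereas $|z|^2=(1+2/\sqrt3)/3$.

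Both cases are impossible, and the proof of Proposition \ref{prop:simple} is complete.

\end{document}
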